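# Fluctuations and the Mixing of Pairing Symmetries: an Exact Thermodynamic Constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

A superconducting state that mixes two irreducible representations, such as $s+id$, is expected to be reached through two phase transitions. The standard argument minimises a Ginzburg-Landau free energy, and so does not apply in the critical region. We prove the result for the full partition function of a three-dimensional lattice Ginzburg-Landau model with two components and small quartic coupling $u$. The allowed quartic terms include those of clean weak-coupling BCS theory. Outside a box of size $u^2\log(1/u)$ around the point of accidental degeneracy, a pure superconducting phase always separates the normal and mixed states, and there is no vestigial order. The proof shows that the subdominant component stays short-ranged while the dominant one is critical or ordered. Our threshold for short-range order is optimal up to a constant near the degeneracy point.

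## 1. Introduction

Some of the best evidence about the pairing state of a superconductor is a phase transition that fails to occur. Annett, Goldenfeld and Leggett (hereafter AGL) [1] argued that an order parameter drawn from two irreducible representations of the tetragonal group must produce a second transition below $T_c$. None is seen in YBa$_2$Cu$_3$O$_{7-\delta}$. This was their reason for preferring pure $d_{x^2-y^2}$ pairing to a mixture that fitted more of the Josephson data. Similar reasoning has since been applied to Sr$_2$RuO$_4$ [2].

The argument rests on the Landau theory of coupled order parameters [3], and AGL pointed out that strong fluctuations could undermine it. The caveat matters, because the data they used to exclude a nearby transition show three-dimensional XY scaling [4]. They come from the very regime in which Landau theory fails.

Fluctuations of coupled order parameters have been studied by the renormalisation group [5], by Monte Carlo simulation [6], and by Hartree-Fock and large-$N$ methods [7,8]. These studies find that the transitions can merge, or occur in reverse order with a "vestigial" phase above $T_c$. Ginzburg's criterion [9] suggests that at weak coupling this happens only near an accidental degeneracy, but we know of no proof.

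The closest rigorous results are of two kinds.

- Yuan [10] proved that the discrete symmetry breaks no later than $U(1)$ on cooling in a class of phase-only models with equivalent components.
- Brydges, Fröhlich and Sokal [11] controlled the massive phase of $\varphi^4$ theory in three dimensions, for a single real or complex field, using ferromagnetic correlation inequalities.

Neither covers two inequivalent, competing fields of which one is massless. Competition spoils the second Griffiths inequality, and the massless field prevents an expansion about a massive theory. Our purpose is to treat this case, down to the Ginzburg scale apart from a logarithm.

Section 2 sets out the model and Section 3 states the result. Section 4 collects the general principles we need, and Section 5 derives three estimates from them. Section 6 completes the proof. Section 7 shows that the threshold is sharp and that the mixed phase exists.

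## 2. Basic Assumptions: the Fluctuating Order Parameter

Let $\psi_1,\psi_2$ be complex fields, belonging to different one-dimensional representations, on a periodic cubic lattice $\Lambda$ of even side $N$. Write $(f,g)=\sum_xf(x)g(x)$ and $\|f\|^2=(f,f)$. Configurations have weight $e^{-H}$, where

$$H=\sum_{j}(\psi_j^*,(-\Delta+r_j)\psi_j)+u\sum_xQ(\psi(x)),\tag{2.1}$$

$$Q=\tfrac12\beta_1|\psi_1|^4+\tfrac12\beta_2|\psi_2|^4+\kappa|\psi_1|^2|\psi_2|^2-\gamma\,\mathrm{Re}(\psi_1^{*2}\psi_2^2).$$

The nearest-neighbour Laplacian $\Delta$ has weight 1 in the plane and a fixed weight $\eta>0$ along the c-axis. Unequal stiffnesses with a common anisotropy are absorbed by rescaling the fields. We assume

$$\beta_1,\beta_2>0,\qquad\kappa\ge2|\gamma|.\tag{2.2}$$

In clean weak-coupling BCS theory, $Q$ is proportional to the Fermi-surface average of $|\psi_1Y_1+\psi_2Y_2|^4$, with real basis functions $Y_j$. This gives $\kappa=2|\gamma|$ for every Fermi surface. Either sign of $\gamma$ is allowed, so both real and imaginary mixtures are covered. Replacing $\psi_2$ by $i\psi_2$ if necessary, we take $\gamma\ge0$.

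Let $G=(-\Delta)^{-1}$ on the infinite lattice and $\rho=G(x,x)$. The *Hartree masses* are

$$M_j=r_j+u(2\beta_j+\kappa)\rho.\tag{2.3}$$

If the lattice spacing is a zero-temperature coherence length, the $M_j$ are reduced temperatures and $u^2$ is proportional to the Ginzburg number.

A bar denotes the spatial average. Component $j$ has off-diagonal long range order (ODLRO) if $\langle|\bar\psi_j|^2\rangle$ stays positive as $N\to\infty$. A state is *non-superconducting* if neither component has ODLRO. It is *mixed* if both do, or if $\psi_1^*\psi_2$ has long range order.

We put $L=\log(1/u)$. The positive constants $c,C$ depend only on $\beta_j,\kappa,\gamma,\eta$ and may change from line to line. Throughout, $u$ is small and $N$ is large, depending on $u$ and the $r_j$.

## 3. Mixing of Different Symmetries: the Exact Constraint

**Theorem.** *Suppose $|M_1|,|M_2|\le\frac12$, and set $\mu=uL+\max_j|M_j|^{1/2}$.*

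*(I) If $M_2\ge Cu\mu$, the two-point functions of $\psi_2$ and of $\psi_1^*\psi_2$ decay at least as fast as $\exp(-c\sqrt{M_2}\,|x-y|)$, uniformly in $N$. Moreover $\sum_y\langle\psi_2(x)\psi_2^*(y)\rangle\le C/M_2$.*

*(II) If in addition $M_1<0$, then $\liminf_N\langle|\bar\psi_1|^2\rangle\ge|M_1|/(2\beta_1u)$.*

*(III) Every non-superconducting state has $M_1,M_2\ge0$.*

*Statements (I) and (II) also hold with the components exchanged.*

The condition in (I) is equivalent, up to constants, to $M_2\ge C(u^2L+u|M_1|^{1/2})$. It holds whatever $\psi_1$ is doing, and in particular throughout its critical region.

Let $B$ be the box $\max_j|M_j|<C'u^2L$, with $C'$ a large constant. Outside $B$, (I) applies to the larger mass whenever $M_1+M_2\ge0$, so no mixed state lies in that half-plane. By (III), every non-superconducting state does lie in it. Near the line $M_1+M_2=0$, outside $B$, (I) and (II) give a pure superconductor. Hence, within the square $|M_j|\le\frac12$:

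*Every path from a non-superconducting state to a mixed state that avoids $B$ passes through an interval of pure superconductivity. Outside $B$ there is no direct transition, continuous or first order, and no vestigial order of $\psi_1^*\psi_2$.*

For example, take $M_j=\alpha_j(T-T_j)$ with fixed $\alpha_j>0$ and $\delta=T_1-T_2\ge Cu^2L$. Put $\delta'=C(u^2L+u\sqrt\delta)$, where the constants now also depend on the $\alpha_j$. The system is normal for $T>T_1+\delta'$ and purely superconducting for $T_2+\delta'<T<T_1$. Any second transition into a mixed state therefore satisfies

$$T_c-T^*\ge\delta-C(u^2L+u\sqrt\delta).\tag{3.1}$$

## 4. General Principles

Write $\psi_j=a_j+ib_j$, call the four real fields $\varphi_\alpha$, and put $|\psi|^2=|\psi_1|^2+|\psi_2|^2$. We sometimes add a source $-2\sum_x(h_1a_1+h_2a_2)$ to $H$, with $0\le h_j\le u$. Let $p_N(r)=N^{-3}\log Z$, and let $r-z$ mean that both $r_j$ are lowered by $z$. From now on $\mu$ is any number with

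$$uL\le\mu\le1,\qquad|M_j|\le\mu^2.$$

### 4.1 Known inequalities

**(P1) Positivity** [12]. Every monomial in the $\psi_j,\psi_j^*$ has non-negative expectation. This remains true if the weight is multiplied by a positive function of the moduli, or by exponentials of $\mathrm{Re}\,\psi_j(x)^2$ with non-negative coefficients. One expands the phase-dependent factors and integrates over the phases.

**(P2) Gaussian domination** [13]. For real $g$,

$$\log\langle e^{(g,\varphi_\alpha-\bar\varphi_\alpha)}\rangle\le\tfrac14(g,G_\Lambda g).$$

Here $G_\Lambda(x,y)\le C/(1+|x-y|)$ is $(-\Delta)^{-1}$ with the zero mode removed. In particular $\langle|\psi_j|^2\rangle\le\rho+\langle|\bar\psi_j|^2\rangle+o(1)$ as $N\to\infty$.

**(P3) Chessboard estimate** [14].

$$\log\Big\langle\exp\sum_yz_y|\psi(y)|^2\Big\rangle\le\sum_y[p_N(r-z_y)-p_N(r)].$$

**(P4) Cramér-Rao inequality**, a form of the classical Bogoliubov inequality [15]. For a weight $e^{-H'}$, the matrix $\langle\partial^2H'/\partial\varphi_\alpha(x)\partial\varphi_\alpha(y)\rangle$ is positive definite. The covariance matrix of $\varphi_\alpha$ is at least its inverse.

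**(P5) Khas'minskii's lemma** [16]. Let $X$ be a random walk, possibly killed, with semigroup $P_s$, and let $f\ge0$. If $\sup_x\int_0^\tau P_sf(x)\,ds\le\frac12$, then $E_x[e^{\int_0^\tau f(X_s)ds};\text{survival}]\le2$.

We also use the entropy inequality $\langle Y\rangle_\nu\le S+\log\langle e^Y\rangle$, where $S$ is the entropy of $\nu$ relative to the Gibbs measure.

Finally, $Q\ge c|\psi|^4$ and the identity $\langle\varphi_\alpha\,\partial H/\partial\varphi_\alpha\rangle=1$ give the crude bound

$$\langle|\psi|^4\rangle^{1/2}\le C\big(u^{-1/2}+u^{-1}\max_j|r_j|\big).\tag{4.1}$$

### 4.2 A random walk bound

We adapt the representation of Symanzik and of Brydges, Fröhlich and Spencer [17]. The new point is that the phase-locking term can be absorbed into a scalar, repulsive weight. For $t:\Lambda\to[0,\infty)$ define

$$w(t)=\exp\Big[-r_2\sum_xt(x)-\tfrac12\beta_2u\|t\|^2-u(t,q)\Big],$$

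$$q=\beta_2|\psi_2|^2+\kappa|\psi_1|^2-2\gamma\,\mathrm{Re}\,\psi_1^2=\beta_2|\psi_2|^2+(\kappa-2\gamma)a_1^2+(\kappa+2\gamma)b_1^2.\tag{4.2}$$

Assumption (2.2) makes $q$ non-negative.

Fix a monomial $F$ and put $g(x,t)=\langle2a_2(x)Fw(t)\rangle$. Integration by parts in $\psi_2^*(x)$ gives

$$\big(\Delta+\partial_{t(x)}\big)\langle\psi_2Fw\rangle=u\gamma\big\langle[(\psi_1^2+\psi_1^{*2})\psi_2-\psi_1^2\psi_2^*]Fw\big\rangle-\langle w\,\partial F/\partial\psi_2^*\rangle-h_2\langle Fw\rangle,$$

with the explicit fields evaluated at $x$. Add the corresponding equation for $\psi_2^*$. The $\gamma$ terms combine to $u\gamma\langle(\psi_1^2\psi_2+\psi_1^{*2}\psi_2^*)Fw\rangle$, which is non-negative by (P1).

Let $X_s$ be the walk with generator $\Delta$, and $t_s(y)$ the time it has spent at $y$. The pair $(X_s,t_s)$ has generator $\Delta+\partial_{t(x)}$, so

$$g(x,0)\le E_x\,g(X_s,t_s)+E_x\int_0^s\Big\langle w(t_\sigma)\Big[\frac{\partial F}{\partial a_2(X_\sigma)}+2h_2F\Big]\Big\rangle d\sigma.\tag{4.3}$$

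The task is now to show that $w$ decays on average at a rate close to $M_2$.

### 4.3 A screened kernel

For a potential $V\ge0$ put $|V|=\sum_xV(x)$ and $P_s^V=e^{s(\Delta-V)}$, and define

$$k_V=\int_0^\infty s^{-1/2}e^{-\mu^2s}P_s^V\,ds=\sqrt\pi\,(-\Delta+\mu^2+V)^{-1/2},\qquad\zeta_V=k_VV,\qquad\Phi(V)=(V,\zeta_V).$$

The entries of $k_V$ are positive and decrease with $V$. Let $G_W=(-\Delta+W)^{-1}$, and write $G_\mu$ for the case $W=\mu^2$.

The standard bound $P_s^0(x,y)\le C[(1+s)^{-3/2}+N^{-3}]$ gives, for large $N$,

$$e^{-\mu^2s/2}P^0_s(x,y)\le Cs^{-3/2},\qquad\rho-C\mu\le G_\mu(x,x)\le C,\qquad\sum_yG_\mu(x,y)^2\le C/\mu.$$

For $W=\mu^2+AV$, with $A\ge1$ a constant, we claim

$$G_W(x,y)^2\le Ck_V(x,y),\qquad\rho-G_W(x,x)\le C[\mu+\zeta_V(x)],\tag{4.4}$$

$$\|\zeta_V\|^2\le\pi|V|,\qquad\int_0^\tau P_s^V\zeta_V\,ds\le2\sqrt\tau.\tag{4.5}$$

For the first bound, write $G_W^2$ as a double time integral over $s<s'$. Bound the later factor by $Cs'^{-3/2}$ and integrate over $s'$.

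The other three use $\int_0^sP_\sigma^VV\,d\sigma=1-P_s^V1\le1$. A closed walk of duration $s$ that is killed must be killed in one of its two halves. By time reversal,

$$(P_s^0-P_s^{AV})(x,x)\le2A\max_yP^0_{s/2}(y,x)\int_0^{s/2}(P_\sigma^VV)(x)\,d\sigma.$$

Multiplying by $e^{-\mu^2s}$ and integrating gives $G_\mu(x,x)-G_W(x,x)\le C\zeta_V(x)$, which proves the second bound.

Next, $\|\zeta_V\|^2=\pi(V,G_{\mu^2+V}V)\le\pi|V|$. The last integral is at most

$$\int_0^\infty d\sigma\,P^V_\sigma V\int_0^{\min(\tau,\sigma)}(\sigma-s)^{-1/2}ds\le2\sqrt\tau.$$

## 5. Control of the Fluctuations

We need one input on the size of the condensate. For $\Gamma\ge1$, say that $\mathrm H(\Gamma)$ holds if

$$p_N(r-z)-p_N(r)\le z\,[2\rho+4\Gamma(\mu^2+z)/u]\qquad(0<z\le1).$$

We first work under this hypothesis. In Section 5.3 we prove it with a constant $\Gamma$.

### 5.1 The fields along a walk

**Estimate A.** *Assume $\mathrm H(\Gamma)$. Let $\hat q=\sum_\alpha q_\alpha\varphi_\alpha^2$ with $0\le q_\alpha\le A$, and let $\hat q_0=\frac\rho2\sum_\alpha q_\alpha$. For any $V\ge0$, let $\nu$ be the Gibbs measure reweighted by $e^{-(V,\hat q)}$, with relative entropy $S$. Then*

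$$-\log\langle e^{-(V,\hat q-\hat q_0)}\rangle\ge\tfrac12S+\sum_\alpha q_\alpha\big(V,\langle\varphi_\alpha\rangle_\nu^2\big)-C\Gamma\mu|V|-C\Phi(V).\tag{5.1}$$

*Proof.* At each site define

$$n_\alpha=\langle\varphi_\alpha^2\rangle_\nu-\rho/2,\qquad d_\alpha=(\rho/2-\mathrm{Var}_\nu\varphi_\alpha)_+,$$

and let $n$ and $d$ be their sums over $\alpha$. Since $n_\alpha\ge-d_\alpha$, we have $0\le\sum_\alpha(n_\alpha)_+\le n+d$. The left side of (5.1) equals $S+(V,\langle\hat q\rangle_\nu-\hat q_0)$, which is at least

$$S+\sum_\alpha q_\alpha(V,\langle\varphi_\alpha\rangle_\nu^2)-A(V,d).\tag{5.2}$$

It remains to bound $(V,d)$. We have

$$\tfrac12\partial^2Q/\partial a_1^2=3\beta_1a_1^2+\beta_1b_1^2+(\kappa-\gamma)a_2^2+(\kappa+\gamma)b_2^2,\tag{5.3}$$

and similarly for the other fields. All coefficients lie in an interval $[0,c_*]$.

By (2.3), the mean Hessian in (P4) is therefore $2(-\Delta+U_\alpha)$ with

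$$U_\alpha\le W+c_*u(n+d),\qquad W=\mu^2+AV.$$

Any positive definite matrix $D$ satisfies $D^{-1}\ge2G_W-G_WDG_W$. Hence

$$2\,\mathrm{Var}_\nu\varphi_\alpha(x)\ge G_W(x,x)-c_*u\sum_yG_W(x,y)^2(n+d)(y).$$

Put $K(x,y)=2c_*uG_W(x,y)^2$. Summing over $\alpha$ and using (4.4) gives

$$d\le C(\mu+\zeta_V)+K(n+d).\tag{5.4}$$

The matrix $K$ is symmetric and non-negative, with row sums at most $Cu/\mu\le\frac12$. Let $f=(1-K)^{-1}KV\ge0$. We have $KV\le Cu\zeta_V$ by (4.4), and $KV\le Cu$ because $G_WVG_W\le G_W$ as matrices. Thus, by (4.5),

$$|f|\le C(u/\mu)|V|,\qquad\|f\|^2\le Cu^2|V|,\qquad\max f\le Cu.$$

Take the scalar product of (5.4) with $V+f$, and use $K(V+f)=f$. The terms $(f,d)$ cancel, and $(f,\zeta_V)\le Cu|V|$. This leaves

$$(V,d)\le C\mu|V|+C\Phi(V)+(f,n).$$

Finally, the entropy inequality, (P3) and $\mathrm H(\Gamma)$ give

$$2A(f,n)\le S+C\Gamma(\mu^2|f|+\|f\|^2)/u\le S+C\Gamma\mu|V|.$$

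Substituting in (5.2) proves (5.1). ∎

### 5.2 The self-repelling walk

The term $\Phi$ acts as an attraction between different parts of the walk. It must be overcome by the self-repulsion, without losing the leading contribution of that repulsion to $M_2$.

**Estimate B.** *For fixed $\beta,C_1>0$ and all $s\ge0$,*

$$E\exp\big[-\beta u\|t_s\|^2+C_1\Phi(ut_s)\big]\le C\exp(-2\beta u\rho s+Cu\mu s).\tag{5.5}$$

*Proof.* Cut time into blocks of length $\tau\le c/(u\mu)$, with $c$ small. Then $u^2\tau L\le c$. It suffices to show that each block, conditioned on the past, contributes at most $Ce^{-2\beta u\rho\tau}$.

Let $V$ be $u$ times the past local time, and $t'$ the local time within the block. Since $k_V$ decreases with $V$,

$$\Phi(V+ut')\le\Phi(V)+2u(t',\zeta_V)+u^2(t',k_0t').$$

By Cauchy-Schwarz, the block contributes at most $(I_1I_2)^{1/2}$, where

$$I_1=E\,e^{-4\beta(t',V)+4C_1u(t',\zeta_V)},\qquad I_2=E\,e^{-2\beta u\|t'\|^2+2C_1u^2(t',k_0t')}.$$

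*Interaction with the past.* Put $\beta'=\min(4\beta,1)$, so that $\zeta_V\le\zeta_{\beta'V}/\beta'$. Apply (P5) to the walk killed at rate $\beta'V$. By (4.5) its hypothesis holds, since $u\sqrt\tau$ is small. Thus $I_1\le2$ for *every* past, however dense.

*Interaction within the block.* Put $\lambda=4\beta u$, $W=\mu^2+2\lambda t'$ and $v=\mu^2G_W1\le1$, all evaluated at the running time. Then

$$\Delta v=2\lambda t'v-\mu^2(1-v)\le2\lambda t'v,\qquad\partial v(x)/\partial t'(x)=-2\lambda G_W(x,x)v(x).$$

It follows that

$$v(X)\exp\Big[-\lambda\|t'\|^2+2\lambda\int G_W(X,X)\,d\sigma\Big]$$

is a supermartingale starting from 1. Cauchy-Schwarz therefore gives

$$I_2^2\le E\Big[v(X_\tau)^{-1}\exp\Big(4C_1u^2(t',k_0t')-2\lambda\int_0^\tau G_W(X,X)\,d\sigma\Big)\Big].$$

The resolvent identity and (4.4) give

$$\int_0^\tau G_W(X,X)\,d\sigma\ge(\rho-C\mu)\tau-Cu(t',k_0t').$$

Jensen's inequality in the Feynman-Kac formula gives $v\ge e^{-2\lambda G_\mu t'}$. Hence

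$$I_2^2\le Ce^{-8\beta u\rho\tau}\,E\exp\big[Cu^2(t',k_0t')+Cu\,(G_\mu t')(X_\tau)\big].\tag{5.6}$$

Separate the two terms by Cauchy-Schwarz once more. The heat kernel bound gives

$$\sup_x\int_0^\tau E_xk_0(X_\sigma,0)\,d\sigma\le CL,\qquad\sup_x\int_0^\tau E_xG_\mu(X_\sigma,0)\,d\sigma\le C\sqrt\tau.$$

For the first term, write

$$(t',k_0t')=2\int_0^\tau d\sigma\int_\sigma^\tau k_0(X_\sigma,X_{\sigma'})\,d\sigma'.$$

Apply Jensen's inequality to the outer integral and (P5) to the inner one; this needs only $u^2\tau L$ small. For the second term, reverse time and apply (P5); this needs only $u\sqrt\tau$ small. The expectation in (5.6) is therefore bounded, and $I_2\le Ce^{-4\beta u\rho\tau}$. ∎

### 5.3 The size of the condensate

**Estimate C.** *At $h=0$ and for large $N$, $\mathrm H(\Gamma)$ holds with $\Gamma\le C$.*

*Proof.* Let $p=\lim p_N$ at $h=0$. Define

$$\Pi(z)=p(r-z)-2\rho z,\qquad\Gamma=\sup_{z\ge0}\frac{u\,\Pi'(z)}{\mu^2+z},$$

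the supremum being over points where the convex function $\Pi$ is differentiable. By (4.1), $\Gamma$ is finite, and the ratio is bounded by a constant when $\mu^2+z\ge1$. If $\Gamma<1$, replace it by 1.

For small $h$ and large $N$, $\mathrm H(\Gamma)$ holds. For $z\ge\mu^2$ the finite-size and source errors are absorbed by doubling $\Gamma$. For $z<\mu^2$ we use convexity, at the cost of a second doubling.

Suppose that $\Gamma$ exceeds a large constant. Choose $z$ at which the ratio is at least $\Gamma/2$, and replace $r$ by $r-z$ and $\mu^2$ by $\mu^2+z$. Then $\mu\le1$ and $\mathrm H(\Gamma)$ still hold, and now $\Pi'(0)\ge\Gamma\mu^2/(2u)$.

*Selecting a state.* Put $m_j=\langle a_j\rangle$. Since $\partial m_j/\partial h_j=2N^3\,\mathrm{Var}\,\bar a_j$, we can choose $h\in[\epsilon,2\epsilon]^2$, depending on $N$, so that both variances tend to zero. Below, $o(1)$ refers to $N\to\infty$ followed by $\epsilon\to0$.

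By convexity, $\langle|\psi|^2\rangle=2\rho+\Pi'(0)+o(1)$. By (P1), $\langle\bar b_j^2\rangle\le\langle\bar a_j^2\rangle$. So (P2) gives $\Pi'(0)\le4m^2+o(1)$, where $m=\max_jm_j$. Our hypotheses are symmetric in the two components, so we may take $m=m_2$. Then

$$um^2\ge\Gamma\mu^2/10.\tag{5.7}$$

*A large condensate kills the walk.* Run the walk for the time

$$s=\frac{4L}{\beta_2um^2}\le\frac{CL}{\Gamma\mu^2},$$

and apply Estimate A with $V=ut_s$ and $\hat q=2q$. This time we keep the positive terms in (5.1). Use

$$\langle a_2\rangle_\nu^2\ge m^2+2m(\langle a_2\rangle_\nu-m),$$

and bound the linear term by the entropy inequality and (P2). The result is

$$\tfrac12S+2\beta_2(V,\langle a_2\rangle_\nu^2)\ge2\beta_2m^2|V|-Cm^2(V,G_\Lambda V)-o(1).$$

Here we used $\langle\bar a_2\rangle_\nu-m\to0$. This holds because $\mathrm{Var}\,\bar a_2\to0$, while the density of $\nu$ is at most $\exp(|V|\langle\hat q\rangle)$, uniformly in $N$.

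Since $2\beta_2m^2|V|=8L$, we obtain

$$\log\langle w^2\rangle\le-8L-2[r_2+u(\beta_2+\kappa)\rho]s-\beta_2u\|t_s\|^2+C\Phi(ut_s)+C\Gamma u\mu s+\frac\theta s(t_s,G_\Lambda t_s)+o(1),$$

where $\theta=CuL$.

Now average over the walk, separating the $G_\Lambda$ term by Cauchy-Schwarz. Jensen's inequality as in Section 5.2, followed by (P5) on time intervals of length $c/\theta^2$, bounds the expectation of that factor by $2^{1+C\theta^2s}$. Estimate B treats the other factor and completes the Hartree mass (2.3). Therefore

$$\log E\langle w^2\rangle\le-8L+2|M_2|s+C\Gamma u\mu s+C\theta^2s+C.$$

We have $|M_2|s\le CL/\Gamma$, $\Gamma u\mu s\le C$ and $\theta^2s\le CL/\Gamma$. For large $\Gamma$ it follows that $E\langle w^2\rangle\le u^4$.

Take $F=1$ in (4.3). The source term is $o(1)$, since $w\le e^{|r_2|s}$ and $s$ is bounded independently of $h$ and $N$. With (4.1),

$$m\le Cu^{-1/2}\,(E\langle w^2\rangle)^{1/2}+o(1)\le Cu^{3/2}+o(1).$$

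But (5.7) gives $m^2\ge\Gamma uL^2/10$, a contradiction. ∎

## 6. The Intermediate Pure Phase

We now set $h=0$. Apply Estimate A with $V=ut_s$ and $\hat q=2q$, with $\Gamma$ constant by Estimate C, and drop the positive terms. Then apply Estimate B with $\beta=\beta_2$. For all $s$,

$$E\langle w(t_s)^2\rangle\le C\exp(-2M_2s+Cu\mu s).\tag{6.1}$$

Under the hypothesis of (I), this is at most $Ce^{-M_2s}$.

In (4.3) take $F=F_1\psi_2^*(y)$ or $F=F_1\psi_2(y)$, where $F_1$ is a monomial of degree at most two in $\psi_1,\psi_1^*$. Let $s\to\infty$. The first term on the right vanishes by (6.1). Cauchy-Schwarz and (P1) then give

$$0\le\langle\psi_2(x)F\rangle\le C\langle|F_1|^2\rangle^{1/2}\int_0^\infty P_\sigma^0(x,y)^{1/2}\,e^{-M_2\sigma/2}\,d\sigma.$$

The prefactor is bounded uniformly in $N$ by (4.1). For $0\le\theta\le1$ we have $P^0_\sigma(x,y)\le Ce^{-\theta|x-y|+C\theta^2\sigma}$, and the choice $\theta=c\sqrt{M_2}$ gives the stated decay.

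Taking $F_1=1$ treats $\psi_2$. Taking $F_1=\psi_1^*(x)\psi_1(y)$ or $\psi_1^*(x)\psi_1^*(y)$ treats $\psi_1^*\psi_2$. If we sum over $y$ before using Cauchy-Schwarz, we obtain the bound $C/M_2$. This proves (I).

For the remaining statements, apply (P4) to the homogeneous measure and average over $a_1$ and $b_1$. Positivity on constant vectors gives

$$0<U\equiv M_1+2\beta_1u(\langle|\psi_1|^2\rangle-\rho)+\kappa u(\langle|\psi_2|^2\rangle-\rho).\tag{6.2}$$

By (P2),

$$M_1+2\beta_1u\langle|\bar\psi_1|^2\rangle+\kappa u\langle|\bar\psi_2|^2\rangle\ge-o(1).$$

Under (I) the last expectation tends to zero, which proves (II). If both expectations tend to zero, this inequality and its counterpart for $M_2$ give (III). ∎

## 7. Sharpness of the Constraint

### 7.1 The threshold cannot be lowered

Perturbation theory predicts a two-loop shift of the critical mass of order $u^2L$ [18]. We show that a shift of this size does occur:

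*If $|M_1|,|M_2|\le u$ and the state is non-superconducting, then $M_1,M_2\ge cu^2L$.*

Pass to an infinite-volume limit; moments converge along a subsequence, by (P3). Since the zero modes vanish, (P2) bounds every moment uniformly in $u$. It also gives $\mathcal C\le G$ for the covariance $\mathcal C=\langle\psi_1\psi_1^*\rangle$, and $0\le U\le M_1$ in (6.2).

Put $D=-\Delta+U$ and write $\partial H/\partial\psi_1^*=D\psi_1+uR$. Explicitly,

$$R=\beta_1(|\psi_1|^2-2\langle|\psi_1|^2\rangle)\psi_1+\kappa(|\psi_2|^2-\langle|\psi_2|^2\rangle)\psi_1-\gamma\psi_1^*\psi_2^2.$$

Integration by parts gives $u^2\langle RR^*\rangle=D\mathcal CD-D\le U+U^2G$. Let $g$ be the indicator of a cube of side $\ell$, normalised so that $\|g\|=1$. Then

$$u^2\langle|(g,R)|^2\rangle\le U+CU^2\ell^2.\tag{7.1}$$

To bound the left side from below, write

$$\psi_j=(-\Delta+\epsilon^2)^{-1}\big[\partial H/\partial\psi_j^*+(\epsilon^2-r_j)\psi_j-u\,\partial Q/\partial\psi_j^*\big].$$

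The last two terms contribute $O(\epsilon^{1/2}+u/\epsilon^2)$ in root mean square. Also, the entries of $(-\Delta+\epsilon^2)^{-1}$ differ from those of $G$ by $O(\epsilon)$.

Choose $\epsilon=u^{2/5}$ and integrate the first term by parts. Every moment of degree at most six then satisfies Wick's recursion, with covariance $G$, up to an error $O(u^{1/5})$. Hence

$$\langle R(x)R^*(y)\rangle=(2\beta_1^2+\kappa^2+2\gamma^2)\,G(x,y)^3+O(u^{1/5}).$$

Since $G(x,y)\ge c/(1+|x-y|)$, this gives $\langle|(g,R)|^2\rangle\ge c\log\ell-Cu^{1/5}\ell^3$. Take $\ell=\lceil u^{-1/20}\rceil$ in (7.1) and use $U\le u$. We find $M_1\ge U\ge cu^2L$, and the same argument applies to $M_2$.

Now take $M_2=C'u^2L$ and $0<M_1<cu^2L$. By (I), $\psi_2$ is short-ranged, so $\psi_1$ must have ODLRO although its Hartree mass is positive. The threshold $u^2L$ in (I) is therefore of the correct order.

### 7.2 The mixed phase exists

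Fix $r_1,r_2$ and let $u\to0$. Let $F_0$ be the minimum of the Landau function $\sum_jr_j|\psi_j|^2+Q$, attained at $\psi^0$.

Dropping the gradient term bounds $p_N$ from above. Restricting the fields to $|\psi-\psi^0/\sqrt u|\le1$ bounds it from below. Together these give $p_N=-F_0/u+O(L)$. By convexity, $u\langle|\psi_j|^2\rangle\to|\psi^0_j|^2$ whenever the minimising amplitudes are unique.

If both amplitudes are non-zero, (P2) gives ODLRO in both components. A cooling path that avoids $B$ and enters Landau's coexistence region, at fixed distance from its boundary, therefore meets at least two distinct transitions.

## 8. Conclusions

For the model (2.1), the thermodynamic argument of AGL holds with all fluctuations of the order parameter included. Critical behaviour of the dominant component cannot drag the subdominant one into order. A mixed state can appear at a single transition only if the two Hartree transition temperatures agree to a relative accuracy of order $u^2\log(1/u)$. The same coincidence is required for vestigial nematic or time-reversal breaking order built from $\psi_1^*\psi_2$.

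The result has the following limits.

- We have not evaluated the constants, so the theorem gives no numerical bound for YBa$_2$Cu$_3$O$_{7-\delta}$.
- We prove that the second transition is distinct. We do not bound its specific heat anomaly, which can be small even in mean-field theory [2].
- Section 7.1 shows that the threshold in (I) is sharp. It does not show that the transitions merge inside $B$.
- The model has two components with a common anisotropy, satisfies (2.2), and omits gauge field fluctuations and the mixed gradient term. At zero field that term is forbidden by symmetry for $d_{x^2-y^2}+d_{xy}$, but it is allowed for $d_{x^2-y^2}+s$.
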